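\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}

\title[Sharp heat semigroup gradient bounds]{Sharp heat semigroup gradient bounds on the three dimensional solvable Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to constant factors, the best constant in the horizontal $L^q$ gradient bound for the subelliptic heat semigroup on the non-unimodular three dimensional solvable Lie groups, for all times and all $1\le q\le\infty$. On an arbitrary connected Lie group, we bound this constant in terms of the on-diagonal heat kernel, and we show that for $q\le2$ it stays bounded only if the group has polynomial growth.
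\end{abstract}

\maketitle

\section{Introduction}

This work concerns the growth in time of gradient bounds for the subelliptic heat semigroup on the CR three dimensional solvable Lie groups. Baudoin and Cecil \cite{BC} showed that such a group $G$ is described by a torsion parameter $\alpha\in\R$ and a curvature parameter $\beta\ge0$. The horizontal frame $X,Y$ and the Reeb field $R$ satisfy
\[
[X,Y]=\beta Y+R,\qquad [X,R]=\alpha Y,\qquad [Y,R]=0,
\]
and the sub-Laplacian is $L=X^2+Y^2-\beta X$. Write $P_t=e^{tL}$, $\Gamma(f)=|\nabla f|^2=(Xf)^2+(Yf)^2$ and $\Gamma^R(f)=(Rf)^2$. The gradient bound of \cite{BC}, for $\alpha\ne0$ and $k=\beta^2+\alpha^+$, is
\begin{equation}\label{e.BC}
\Gamma(P_tf)+\frac{\Gamma^R(P_tf)}{|\alpha|}\le\frac{ke^{2kt}}{k+|\alpha|(1-e^{2kt})}P_t\Gamma(f)+\frac{P_t\Gamma^R(f)}{|\alpha|},
\end{equation}
and it is valid until the denominator vanishes. The curvature-dimension method behind it is developed on contact manifolds in \cite{BW}.

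One would like a bound that holds at all times, has no vertical derivative on the right, and has the correct size. For $1\le q\le\infty$, let $K_q(t)$ be the smallest constant such that
\begin{equation}\label{e.K}
|\nabla P_tf|\le K_q(t)\,\big(P_t|\nabla f|^q\big)^{1/q}
\end{equation}
for all $f$ in the class $\mathcal A$ of smooth functions with $f$ and $|\nabla f|$ bounded. For $q=\infty$ the last factor is $\|\nabla f\|_\infty$. By truncation, $C_c^\infty$ gives the same constant.

On the Heisenberg group, $K_q$ was shown to be bounded by Driver and Melcher \cite{DM} for $q>1$, and by H.-Q. Li \cite{Li} for $q=1$; see also \cite{BBBC,El}. Melcher \cite{Me} proved finiteness for $q>1$ for sums of squares on any Lie group. The closest earlier work is that of Baudoin and Yang \cite{BY}. They prove that $K_1(t)\le Ce^{Ct}$ on every connected Lie group, and that $K_1$ is bounded when the group has polynomial growth. The exponential rate in their bound is an unspecified multiple of a constant in a Li--Yau inequality.

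We find the true order of $K_q$. If $G$ is simply connected and $\beta>0$, then for all $t>0$ and $1\le q<\infty$,
\[
K_q(t)\asymp\begin{cases}(1+t)^{1/2}e^{\beta^2t/4}&\text{if $q=1$ and $\beta^2+4\alpha\le0$,}\\[2pt]
\big((1+t)^{3/2}e^{\beta^2t/4}\big)^{1/q}&\text{otherwise,}\end{cases}
\]
while $K_\infty(t)\asymp1+t$. This is Theorem \ref{t.main}. The exponential rate thus does not depend on the torsion. For $\beta>0$, the bound \eqref{e.BC} can be replaced by
\[
\Gamma(P_tf)+\min(t,1)\,\Gamma^R(P_tf)\le C(1+t)^{3/2}e^{\beta^2t/4}\,P_t\Gamma(f),\qquad t>0,
\]
and the order of the constant cannot be lowered.

When $\beta=0$ and $\alpha\le0$, the group has polynomial growth and \cite{BY} applies. The only other case, $\beta=0<\alpha$, is the group Sol. There we prove $t\lesssim K_1(t)\lesssim e^{Ct^{1/3}}$ for $t\ge1$. The exponential rate is therefore zero, but we do not obtain the exact order.

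Part of the argument works on every connected Lie group. It gives
\[
K_q(t)\lesssim\sum_{1\le j\le t+1}p_j(e,e)^{-1/q},
\]
where $p_t$ is the heat kernel, and we also prove the converse of the uniform bound of \cite{BY}. Throughout, the constants $c,C$ and those implicit in $\lesssim$ and $\asymp$ may depend on the group, on $L$ and on $q$, but not on times, points or functions.

\section{Coordinates on the Three Dimensional Solvable Lie Groups}\label{s.2}

We use the coordinates of \cite[Section 3]{BC}. The simply connected group with parameters $(\alpha,\beta)$ is $G=\R\times\R^2$, with product
\[
(\theta,n)(\theta',n')=(\theta+\theta',\,n+e^{\theta A}n').
\]
The matrix $A$ has characteristic polynomial $\lambda^2-\beta\lambda-\alpha$, and there is $\bar y\in\R^2$ such that $\bar y,A\bar y$ is a basis and
\[
X=\partial_\theta,\qquad Y=(e^{\theta A}\bar y)\cdot\nabla_n,\qquad R=(e^{\theta A}(A-\beta)\bar y)\cdot\nabla_n .
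\]
The operator $L$ is symmetric for the left Haar measure $d\mu=e^{-\beta\theta}d\theta\,dn$. Set
\[
\delta=\beta^2+4\alpha,\qquad \lambda_{1}=\tfrac12(\beta+\sqrt\delta),\qquad\lambda_{2}=\tfrac12(\beta-\sqrt\delta),\qquad \Lambda=\beta^2/4 .
\]
When $\delta>0$ we take $A=\operatorname{diag}(\lambda_1,\lambda_2)$ and $\bar y=(1,1)$.

Let $|Dg|=|Xg|+|Yg|+|Rg|$. For $v\in\R^2$,
\begin{equation}\label{e.D}
|v\cdot\nabla_ng|(\theta,n)\lesssim|e^{-\theta A}v|\,|Dg|(\theta,n).
\end{equation}
The sub-Riemannian distance satisfies $d(e,(\theta,n))\lesssim1+|\theta|+|n|$, because $(\theta,n)=(0,n)(\theta,0)$.

\section{The Subelliptic Heat Kernel}\label{s.3}

In this section we extract from the probabilistic representation of \cite[Section 4.1]{BC} the large time estimates needed later.

\subsection{Probabilistic Representation}
The diffusion with generator $L$ started at $e$ is
\[
\theta_t=\sqrt2B_t-\beta t,\qquad n_t=\sqrt2\int_0^te^{\theta_uA}\bar y\,dB'_u,
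\]
where $B,B'$ are independent Brownian motions. Given the path $\theta$, the vector $n_t$ is centered Gaussian with covariance
\[
\Sigma_t=2\int_0^te^{\theta_uA}\bar y\,\bar y^Te^{\theta_uA^T}du .
\]
Since $\bar y,A\bar y$ is a basis, $\Sigma_t$ is invertible whenever the path is not constant.

Let $\gamma_\Sigma$ be the Gaussian density with covariance $\Sigma$, and let $\rho_t(\theta,n)=e^{-\beta\theta}p_t(e,(\theta,n))$ be the Lebesgue density of $(\theta_t,n_t)$. Let $\mathbf w_t^\theta$ be the law of the Brownian bridge (generator $\partial^2$) from $0$ to $\theta$ in time $t$, multiplied by $(4\pi t)^{-1/2}e^{-\theta^2/4t}$. We call $\mathbf w_t^\theta(E)$ the \emph{weight} of a set $E$ of paths. Then
\begin{equation}\label{e.rep}
\rho_t(\theta,n)\ge e^{-\beta\theta/2-\Lambda t}\int\gamma_{\Sigma_t}(n)\,d\mathbf w_t^\theta .
\end{equation}
Indeed, equality holds almost everywhere, the left side is continuous, and the right side is lower semicontinuous by Fatou's lemma.

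Let $J$ be an interval of length $w$, $d_J$ the distance to its endpoints, and $k^J_s$ the Dirichlet heat kernel of $\partial^2$ on $J$. We use the classical estimates
\begin{equation}\label{e.dir}
k^J_s(x,y)\asymp w^{-3}d_J(x)d_J(y)\quad\text{for }s\asymp w^2,\qquad\int_0^\infty k_u^J(x,y)\,du\le d_J(x).
\end{equation}

\begin{lemma}\label{l.bridge}
Let $s\asymp w^2$ and $V\ge0$. A bridge of duration $s$ between two points of $J$, conditioned to stay in $J$, satisfies
\[
\E\int_0^sV(\theta_u)\,du\lesssim\int_JV(z)\,d_J(z)\,dz .
\]
\end{lemma}

\begin{proof}
The expectation is $k^J_s(x,y)^{-1}\int_0^s\int_Jk^J_u(x,z)V(z)k^J_{s-u}(z,y)\,dz\,du$. For $u\le s/2$, apply the first estimate in \eqref{e.dir} to $k_{s-u}^J$ and $k_s^J$, and the second to $k_u^J$. The range $u\ge s/2$ is symmetric.
\end{proof}

\subsection{Lower Bounds}

\begin{proposition}\label{p.low}
Let $t$ be large. For all $(\alpha,\beta)$,
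\begin{equation}\label{e.diag}
p_t(e,e)\gtrsim e^{-\Lambda t-Ct^{1/3}}.
\end{equation}
If $\beta>0$, $t/4\le s\le t$ and $|n_1|\le1$, then the following hold.
\begin{enumerate}
\item[(i)] If $\alpha<0$, $-2\sqrt t\le\theta\le0$ and $|n_2|\le1$, then
\[\rho_s(\theta,n)\gtrsim(1+|\theta|)\,t^{-3/2}e^{-\beta\theta/2-\Lambda s}.\]
\item[(ii)] If $\alpha=0$, $-1\le\theta\le0$ and $|n_2|\le\sqrt t$, then $\rho_s(\theta,n)\gtrsim t^{-2}e^{-\Lambda s}$.
\item[(iii)] If $\alpha>0$, $\kappa=-\lambda_2$, $\sqrt t\le b\le2\sqrt t$, $-b\le\theta\le0$ and $|n_2|\le e^{\kappa b}$, then
\[\rho_s(\theta,n)\gtrsim t^{-2}e^{-\kappa b-\beta\theta/2-\Lambda s}.\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $w=t^{1/3}$. The paths from $0$ to $0$ that stay in $(-w,w)$ have weight at least $w^{-1}e^{-\pi^2t/4w^2}$, and on them $\det\Sigma_t\lesssim t^2e^{Cw}$. So \eqref{e.rep} gives \eqref{e.diag}.

For the other bounds, fix $c>0$ such that
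\[
E_0=\{|\theta_u|\le1\text{ for }u\le1,\ \Sigma_1\ge c\,\mathrm{Id}\}
\]
has positive probability. On $E_0$ we have $\Sigma_s\ge c\,\mathrm{Id}$. Note that a matrix $\Sigma\ge c\,\mathrm{Id}$ with $\Sigma_{11}\lesssim1$ is comparable to $\operatorname{diag}(1,\Sigma_{22})$, since $\xi_2^2\Sigma_{22}\le2\xi^T\Sigma\xi+2\xi_1^2\Sigma_{11}$ for $\xi\in\R^2$.

(i), (ii). Let $J=(-4\sqrt t,2)$. By \eqref{e.dir}, the paths of $E_0$ that stay in $J$ and end at $\theta$ have weight $\gtrsim(1+|\theta|)t^{-3/2}$. Fix $\varepsilon>0$ small. By Lemma \ref{l.bridge} and Markov's inequality, those with $\int_0^se^{\varepsilon\theta_u}du\le C$ carry at least half of this weight. If $\alpha<0$, both eigenvalues of $A$ have positive real part, so $\Sigma_s\asymp\mathrm{Id}$ on these paths. If $\alpha=0$, then $(\Sigma_s)_{11}\lesssim1$ and $(\Sigma_s)_{22}=2s$, so $\Sigma_s\asymp\operatorname{diag}(1,t)$. In both cases \eqref{e.rep} gives the claim.

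(iii). Let $J=(-b-2,2)$ and $V(z)=e^{2\lambda_1z}+e^{-2\kappa(z+b)}$, so that $\int_JVd_J\lesssim1$. For an integer $j\in[s/3,2s/3]$, let $E_j$ be the set of paths of $E_0$ that stay in $J$ and satisfy
\[
|\theta_u+b|\le1\ \text{ for }u\in[j,j+1],\qquad\int_0^sV(\theta_u)\,du\le C_0 .
\]
Apply \eqref{e.dir} and Lemma \ref{l.bridge} to the bridges on $[1,j]$ and $[j+1,s]$. For $C_0$ large, this shows that $E_j$ has weight $\gtrsim t^{-3}$. Since $V\gtrsim1$ on $[-b-1,-b+1]$, a path belongs to a bounded number of the sets $E_j$. Their union therefore has weight $\gtrsim t^{-2}$. On this union $\Sigma_s\asymp\operatorname{diag}(1,e^{2\kappa b})$, and \eqref{e.rep} applies again.
\end{proof}

\subsection{An Upper Bound}\label{s.3.3}
Assume $\beta>0$ or $\alpha>0$, so that $\lambda:=\operatorname{Re}\lambda_1>0$. We have $\lambda>\beta/2$ if $\delta>0$, and $\lambda=\beta/2$ otherwise. Choose $\xi\in\mathbb C^2$ with $\xi^TA=\lambda_1\xi^T$ and $\xi^T\bar y=1$. Put $z=\xi^Tn$ and
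\[
z_t=\xi^Tn_t=\sqrt2\int_0^te^{\lambda_1\theta_u}dB'_u,\qquad V_t=\int_0^te^{2\lambda\theta_u}du .
\]

\begin{proposition}\label{p.up}
For fixed $r>0$, we have $\mathbb P(|z_t|\le r\mid\theta_t=x)\lesssim(1+|x|)/t$.
\end{proposition}

\begin{proof}
Given the path $\theta$, one of $\operatorname{Re}z_t$, $\operatorname{Im}z_t$ is Gaussian with variance at least $V_t$. It suffices therefore to bound $\E[V_t^{-1/2}\mid\theta_t=x]$. The bridge does not depend on the drift, so by scaling we may replace $\theta$ by $B$ and $V_t$ by $\mathbf A_t=\int_0^te^{2B_u}du$. We use the identity of Matsumoto and Yor \cite{MY},
\[
\E\big[e^{-u/\mathbf A_t}\mid B_t=x\big]=\exp\Big(-\frac{\varphi(u)^2-x^2}{2t}\Big),\qquad\cosh\varphi(u)=\cosh x+ue^{-x},
\]
where $u\ge0$ and $\varphi\ge0$. Here $\varphi\le|x|+\log(2+4u)$, and
\[
(\varphi^2)'=\frac{2\varphi e^{-x}}{\sinh\varphi}\lesssim\frac{1+\varphi}{1+u}.
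\]
Hence $\varphi^2-x^2\lesssim(1+|x|)\log(1+u)\log(2+u)$. Since $a^{-1/2}=c\int_0^\infty(1-e^{-u/a})u^{-3/2}du$,
\[
\E[\mathbf A_t^{-1/2}\mid B_t=x]\lesssim\frac1t\int_0^\infty(\varphi^2-x^2)\,u^{-3/2}du\lesssim\frac{1+|x|}t.\qedhere
\]
\end{proof}

\section{Gradient Bounds on a General Lie Group}\label{s.4}

In this section $G$ is any connected Lie group, $\mu$ is a left Haar measure, and $L=-\sum X_i^*X_i$, where the $X_i$ are left-invariant and satisfy H\"ormander's condition. We write $|\nabla f|^2=\Gamma(f)=\sum(X_if)^2$, and $X^I$ for a product of $|I|$ of the fields. The kernel $p_t(x,y)$ is symmetric and left-invariant, and we abbreviate $d=d(x,y)$.

\subsection{Preliminaries}
We take the following standard facts from \cite[Chapters V and IX]{VSC} and \cite[Chapter IV]{Ro}. For some $Q$, all $t>0$ and $|I|\le2$,
\begin{equation}\label{e.G}
p_t\gtrsim(t\wedge1)^{-Q/2}e^{-Ct-Cd^2/t},\qquad|X_x^Ip_t|\lesssim(t\wedge1)^{-(Q+|I|)/2}e^{Ct-cd^2/t}.
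\end{equation}
For $r$ in a bounded range, $\mu(B(e,r))\asymp r^Q$, and every $f$ with mean zero on $B(e,r)$ satisfies the Poincar\'e inequality $\int_{B(e,r)}|f|\,d\mu\lesssim r\int_{B(e,3r)}|\nabla f|\,d\mu$.

By \eqref{e.G} we can fix $N>2$ such that, for $0<\tau\le1$, $|I|\le2$ and $\tau/2\le r\le N\tau$,
\begin{equation}\label{e.N}
e^{cd^2/\tau}\tau^{|I|/2}|X_x^Ip_\tau|\lesssim p_{N\tau},\qquad p_r\gtrsim e^{-Cd^2/\tau}p_\tau .
\end{equation}
Set
\[
\sigma_t=\big(1+t^{-1}+d^2t^{-2}\big)^{1/2},\qquad m(t)=p_{t+1}(e,e).
\]
The function $m$ is nonincreasing by the spectral theorem.

Estimates of the kind in (a)--(c) below are obtained in \cite[Section 4]{BY} from a Li--Yau inequality, also with the help of bridge measures. We need mixed derivatives, so we give a direct proof.

\begin{lemma}\label{l.time}
The following hold uniformly in $x,y$.
\begin{enumerate}
\item[(a)] For fixed $a>0$, $p_s\asymp p_t$ whenever $s\ge t/2$ and $|s-t|\le a\sigma_t^{-2}$.
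\item[(b)] $|X_x^IX_y^{I'}p_t|\lesssim\sigma_t^{|I|+|I'|}p_t$ for $|I|,|I'|\le2$.
\item[(c)] There is $M\ge1$ such that, if $d\ge M(t+\sqrt t)$, then $p_r\lesssim p_t$ for $r\le t$, and
\[\int_0^t\sigma_r^{k+1}p_r\,dr\lesssim\sigma_t^{k-1}p_t,\qquad k=1,2.\]
\item[(d)] $m(t-r)\,p_r\lesssim p_t$ for $1\le r\le t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\ell\ge t$ be an integer and $\tau=t/\ell$. With $z_0=x$ and $z_\ell=y$, let $\mathbf E$ denote expectation for the probability density $p_t(x,y)^{-1}\prod_{j=1}^\ell p_\tau(z_{j-1},z_j)$ on $G^{\ell-1}$. Put
\[
\mathcal E=\frac1{\ell\tau}\sum_{j=1}^\ell\mathbf E\,d(z_{j-1},z_j)^2 .
\]
The triangle and Cauchy--Schwarz inequalities give $\mathcal E\ge d^2/(\ell t)$. For each $j$, the semigroup property gives
\[
\frac{p_{t-\tau+r}(x,y)}{p_t(x,y)}=\mathbf E\,\frac{p_r(z_{j-1},z_j)}{p_\tau(z_{j-1},z_j)} .
\]
Apply \eqref{e.N} and Jensen's inequality, and take the geometric mean over $j$. This yields
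\begin{equation}\label{e.two}
p_{t+(N-1)\tau}\gtrsim e^{c\mathcal E}p_t,\qquad p_{t+h}\gtrsim e^{-C\mathcal E}p_t\quad(|h|\le\tau/2).
\end{equation}
Replacing all $\ell$ factors by $p_{N\tau}$ gives in the same way $p_{Nt}\ge c^\ell e^{c\ell\mathcal E}p_t$. By \eqref{e.G}, it follows that $\ell\mathcal E\lesssim\ell+t\sigma_t^2$.

(a) Take $\ell=\lceil t\sigma_t^2\rceil$. Then $\mathcal E\lesssim1$ and $\tau\ge\sigma_t^{-2}/2$, so $p_{t+h}\gtrsim p_t$ for $|h|\le\sigma_t^{-2}/4$. Since $\sigma_u\asymp\sigma_t$ for $u$ between $s$ and $t$, a bounded number of such steps leads from $t$ to $s$, and from $s$ to $t$.

(b) Let $\tau=\sigma_t^{-2}/4$ and write $P_t=P_\tau P_{t-2\tau}P_\tau$. By \eqref{e.N}, the derivative is $\lesssim\tau^{-(|I|+|I'|)/2}p_{t+2(N-1)\tau}$. Now use (a).

(c) Suppose $d\ge M(s+\sqrt s)$. Let $\ell=\lfloor d^2/(Ms)\rfloor$, $\tau=s/(\ell+N-1)$ and $s'=\ell\tau$. For large $M$ we have $\ell\ge\max(N,s)$, so $\tau\le1$ and $s'\ge s/2$. For the bridge of duration $s'$ we have $\mathcal E\ge M$. By \eqref{e.two} we can therefore fix $M$ so that $p_s\ge4p_{s'}$.

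Moreover $s-s'\asymp s^2/d^2\asymp\sigma_s^{-2}$. By (a), $p_r\asymp p_s$ on $[s',s]$, and thus
\[
\int_{s'}^s\sigma_r^{k+1}p_r\,dr\lesssim\sigma_s^{k-1}p_s,\qquad\sigma_{s'}^{k-1}p_{s'}\le\tfrac12\sigma_s^{k-1}p_s .
\]
Iterate $s\mapsto s'$ starting from $t$. The times tend to $0$, and we sum a geometric series.

(d) First let $d\le2Mr$. If $t-r\le1$, use (a). Otherwise, by (b), the functions $\log p_{t-r}(x,\cdot)$ and $\log p_r(\cdot,y)$ have bounded oscillation on $B(x,1)$. Hence
\[
p_t(x,y)\ge\int_{B(x,1)}p_{t-r}(x,z)\,p_r(z,y)\,d\mu(z)\gtrsim m(t-r)\,p_r(x,y).
\]
If $d>2Mr$, set $r'=\min(t,d/2M)$. Then $p_r\lesssim p_{r'}$ by (c), and $m(t-r)\le m(t-r')$. Either $r'=t$, or the first case applies to $r'$.
\end{proof}

\subsection{Gradient Bounds}
The case $|I|=1$ of \eqref{e.short} below is contained in \cite{BY}. Treating a ball and its complement separately goes back to \cite{BBBC}.

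\begin{proposition}\label{p.step}
Let $f\in\mathcal A$. For $0<t\le2$ and $|I|\in\{1,2\}$,
\begin{equation}\label{e.short}
|X^IP_tf|(x)\lesssim\int|\nabla f|(y)\,\sigma_t^{|I|-1}p_t(x,y)\,d\mu(y).
\end{equation}
For $1\le r\le r'\le r+1$,
\begin{equation}\label{e.step}
|\nabla P_{r'}f-\nabla P_rf|\lesssim P_{r'}|\nabla f| .
\end{equation}
\end{proposition}

\begin{proof}
Take $x=e$. For bounded Lipschitz $g$, the heat equation in $y$ and an integration by parts give
\[
X^IP_{r'}g(e)-X^IP_rg(e)=-\int_r^{r'}\!\!\int\Gamma_y(g,X^I_xp_u)\,d\mu\,du .
\]
By Lemma \ref{l.time}(b),
\begin{equation}\label{e.flow}
|X^IP_{r'}g-X^IP_rg|(e)\lesssim\int|\nabla g|\Big(\int_r^{r'}\sigma_u^{|I|+1}p_u\,du\Big)d\mu .
\end{equation}
If $|I|=1$ and $1\le r\le r'\le r+1$, the inner integral is $\lesssim p_{r'}$. This follows from Lemma \ref{l.time}(c) where $d\ge M(r'+\sqrt{r'})$, and from Lemma \ref{l.time}(a) elsewhere, since there $\sigma_u\lesssim1$. This proves \eqref{e.step}.

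For \eqref{e.short}, let $a=3M\sqrt t\ge M(t+\sqrt t)$. Subtracting a constant, assume that $f$ has mean zero on $B(e,2a)$. On $B(e,6a)$ we have $p_t\asymp t^{-Q/2}$ and $\sigma_t\asymp t^{-1/2}$. So the Poincar\'e inequality gives
\begin{equation}\label{e.ball}
\int_{B(e,2a)}|f|\,\sigma_t^{|I|}p_t\,d\mu\lesssim\int|\nabla f|\,\sigma_t^{|I|-1}p_t\,d\mu .
\end{equation}
Let $\chi$ be a $1/a$-Lipschitz cutoff, equal to $1$ on $B(e,a)$ and to $0$ outside $B(e,2a)$. Lemma \ref{l.time}(b) and \eqref{e.ball} bound $X^IP_t(\chi f)(e)$.

The function $g=(1-\chi)f$ vanishes on $B(e,a)$, so $X^IP_rg(e)\to0$ as $r\to0$. By \eqref{e.flow} and Lemma \ref{l.time}(c), $|X^IP_tg(e)|\lesssim\int|\nabla g|\sigma_t^{|I|-1}p_t\,d\mu$. Finally $|\nabla g|\le|\nabla f|+a^{-1}|f|\mathbf 1_{B(e,2a)}$, and \eqref{e.ball} applies once more.
\end{proof}

\begin{theorem}\label{t.gen}
On every connected Lie group, for $1\le q\le\infty$ and $t>0$,
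\begin{equation}\label{e.gen}
K_q(t)\lesssim\sum_{1\le j\le t+1}p_j(e,e)^{-1/q}.
\end{equation}
For $1\le q\le2$, the function $K_q$ is bounded if and only if $G$ has polynomial volume growth.
\end{theorem}

\begin{proof}
For $t\le2$, \eqref{e.gen} follows from \eqref{e.short}. For $t\ge1$, telescoping \eqref{e.step} down to a time in $[1,2)$ and then using \eqref{e.short} gives
\begin{equation}\label{e.sum}
|\nabla P_tf|\lesssim\sum_{0\le j\le t-1}P_{t-j}|\nabla f| .
\end{equation}
For $h\ge0$ and $1\le r\le t$, Jensen's inequality and Lemma \ref{l.time}(d) give
\begin{equation}\label{e.shift}
P_rh\lesssim m(t-r)^{-1/q}\,(P_th^q)^{1/q}.
\end{equation}
Together these prove \eqref{e.gen}.

That $K_1$ is bounded under polynomial growth is \cite[Theorem E]{BY}. The proofs above also give it. On such a group, \eqref{e.G} holds for $|I|\le1$ with $\mu(B(e,\sqrt t))$ in place of $(t\wedge1)^{Q/2}$ and without the factors $e^{\pm Ct}$, and doubling and the Poincar\'e inequality hold at all scales \cite{SC,VSC}. One then drops the restriction $\tau\le1$, takes $\sigma_t^2=t^{-1}+d^2t^{-2}$, and uses the threshold $d\ge M\sqrt t$. This gives \eqref{e.short} with $|I|=1$ for all $t$.

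Conversely, suppose $K_2\le K$. We combine the log-Harnack argument of \cite{RW} with entropy increments as in \cite{KV}. Let $h\in\mathcal A$, $h\ge1$, and let $(x_s)_{s\le t}$ be a constant speed geodesic from $x'$ to $x$. With $F_s=P_s\Gamma(\log P_{t-s}h)(x_s)$,
\[
\frac d{ds}P_s(\log P_{t-s}h)(x_s)\le-F_s+K\,\frac{d(x,x')}t\sqrt{F_s}\le\frac{K^2d(x,x')^2}{4t^2}.
\]
Thus $P_t\log h(x)\le\log P_th(x')+K^2d(x,x')^2/4t$. By the variational formula for relative entropy,
\[
\operatorname{Ent}\big(p_t(x,\cdot)\,|\,p_t(x',\cdot)\big)\le K^2d(x,x')^2/4t .
\]
Let $H(t)=-\int p_t(e,y)\log p_t(e,y)\,d\mu(y)$. By left invariance and the convexity of relative entropy,
\[
H(t+1)-H(t)=\int p_1(e,x)\operatorname{Ent}\big(p_t(x,\cdot)\,|\,p_{t+1}(e,\cdot)\big)\,d\mu(x)\lesssim\frac1t .
\]
Hence $p_t(e,e)=\max_yp_t(e,y)\ge e^{-H(t)}\gtrsim t^{-C}$ for integers $t\ge1$. If $G$ does not have polynomial growth, then $p_t(e,e)\lesssim e^{-ct^{1/3}}$ for $t\ge1$ \cite[Chapters VIII and IX]{VSC}, a contradiction. Since $K_2\le K_q\le K_1$ for $1\le q\le2$, the proof is complete.
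\end{proof}

\section{Sharp Heat Semigroup Gradient Bounds}\label{s.5}

We return to the groups of Section \ref{s.2} and prove the main result.

\begin{theorem}\label{t.main}
Let $G$ be simply connected with parameters $(\alpha,\beta)$, and let $1\le q<\infty$.
\begin{enumerate}
\item If $\beta>0$, then for all $t>0$ we have $K_\infty(t)\asymp1+t$ and
\[
K_q(t)\asymp\begin{cases}(1+t)^{1/2}e^{\beta^2t/4}&\text{if $q=1$ and $\delta\le0$,}\\[2pt]
(1+t)^{3/(2q)}e^{\beta^2t/(4q)}&\text{otherwise.}\end{cases}
\]
\item If $\beta=0$ and $\alpha\le0$, then $K_q(t)\asymp1$.
\item If $\beta=0$ and $\alpha>0$, then $t^{\max(1,3-q)/(2q)}\lesssim K_q(t)\lesssim e^{Ct^{1/3}}$ for $t\ge1$.
\end{enumerate}
\end{theorem}

The functions $T\sin(\theta/T)$, with $T\to\infty$, show that $K_q(t)\ge1$. With Theorem \ref{t.gen}, this settles bounded ranges of $t$. It also gives (2), since in that case the eigenvalues of $A$ are imaginary and $G$ has polynomial growth. From now on $t$ is large.

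The estimate \eqref{e.gen} gives $K_\infty(t)\lesssim t$. With \eqref{e.diag} it gives the upper bound in (3). If $\beta>0$ and $\alpha<0$, Proposition \ref{p.low}(i) gives $p_t(e,e)\gtrsim t^{-3/2}e^{-\Lambda t}$, and so $K_q(t)\lesssim t^{3/(2q)}e^{\Lambda t/q}$.

Three upper bounds remain, all with $\beta>0$: the case $q=1$, $\delta\le0$, the case $\alpha=0$, and the case $\alpha>0$. For these we first average $f$ over a set of diameter $O(\sqrt t)$.

\subsection{An Averaging Principle}
For a bounded, compactly supported function $\pi$ on $G$, possibly signed, set
\[
\Pi g(x)=\int g\big(x\cdot(\theta,n)\big)\,\pi(\theta,n)\,d\theta\,dn .
\]
The operator $\Pi$ commutes with left translations. With integrals taken against $d\theta\,dn$,
\begin{equation}\label{e.Pi}
X\Pi g(e)=\int(\partial_\theta g+An\cdot\nabla_ng)\,\pi,\qquad Y\Pi g(e)=\int(\bar y\cdot\nabla_ng)\,\pi .
\end{equation}

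\begin{proposition}\label{p.av}
Let $\beta>0$, $q<\infty$ and $\nu\ge0$. Suppose that for each large $t$ there is a function $\pi$ supported in $B(e,C\sqrt t)$, with $\int\pi=1$ and $\int|\pi|\lesssim1$, such that
\begin{equation}\label{e.hyp}
|\nabla\Pi g|(e)\lesssim t^\nu e^{\Lambda s/q}\big(P_s|Dg|^q(e)\big)^{1/q},\qquad t/4\le s\le t,
\end{equation}
for all smooth $g$ with $g$ and $|Dg|$ bounded. Then $K_q(t)\lesssim t^\nu e^{\Lambda t/q}$.
\end{proposition}

\begin{proof}
Let $f\in\mathcal A$ and $F=(P_t|\nabla f|^q(e))^{1/q}$. By \eqref{e.shift} and \eqref{e.diag},
\begin{equation}\label{e.half}
P_r|\nabla f|(e)\lesssim e^{\Lambda t/(2q)+Ct^{1/3}}F,\qquad t/2\le r\le t .
\end{equation}
Choose $u\in[t/2,t/2+1)$ with $t-u$ an integer, and put $g=P_1f$. Then
\[
P_tf=(P_tf-P_uf)+P_{u-1}(g-\Pi g)+P_{u-1}\Pi g .
\]
We bound the gradient of each term at $e$. By \eqref{e.step} and \eqref{e.half}, the first contributes $\lesssim e^{\Lambda t/q}F$.

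Since $R=XY-YX-\beta Y$ and $\sigma_1p_1\lesssim p_N$, the estimate \eqref{e.short} gives
\[
|\nabla g|\lesssim P_1|\nabla f|,\qquad|Dg|\lesssim P_N|\nabla f| .
\]
If $d(x,x')\le C\sqrt t$, then $d(x,y)^2\le2d(x',y)^2+2C^2t$, so \eqref{e.G} gives $p_1(x',\cdot)\lesssim e^{C'\sqrt t}p_{\sqrt t}(x,\cdot)$ for large $t$. Integrating $|\nabla g|$ along geodesics, we obtain
\[
|g-\Pi g|\lesssim e^{C\sqrt t}P_{\sqrt t}|\nabla f| .
\]
By \eqref{e.N}, $|\nabla P_{u-1}h|\lesssim P_{u-2+N}|h|$ for bounded $h$. The second term thus contributes
\[
\lesssim e^{C\sqrt t}P_{u-2+N+\sqrt t}|\nabla f|(e)\lesssim e^{\Lambda t/q}F,
\]
again by \eqref{e.half}.

By \eqref{e.sum}, the third term contributes $\lesssim\sum_rP_r|\nabla\Pi g|(e)$, where $r\ge1$ runs through $u-1,u-2,\dots$. By left invariance, \eqref{e.hyp} holds at every point. We use it with $s=t-r-N\in[t/4,t]$. Jensen's inequality gives
\[
|\nabla\Pi g|\lesssim t^\nu e^{\Lambda(t-r)/q}\big(P_{t-r}|\nabla f|^q\big)^{1/q},
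\]
and then $P_r|\nabla\Pi g|(e)\lesssim t^\nu e^{\Lambda(t-r)/q}F$. The sum over $r$ is geometric.
\end{proof}

\subsection{Upper Bounds}
We now construct $\pi$ in each of the three regimes. Fix a smooth probability density $\phi$ supported in $[-1,1]$, and write $\phi_a(x)=a^{-1}\phi(x/a)$.

\subsubsection{$\delta\le0$ and $q=1$}
Let $S=A-\beta/2$ if $\delta=0$, and $S=0$ if $\delta<0$. Then $S^2=0$, and in both cases
\begin{equation}\label{e.S}
|e^{-\theta A}(v+\theta Sv)|\lesssim e^{-\beta\theta/2}|v| .
\end{equation}
Choose $\eta_0\in C_c^\infty((-2,-1))$ with $\int\eta_0=1$ and $\int x\eta_0(x)\,dx=0$. Set
\[
\eta(\theta)=t^{-1/2}\eta_0(\theta/\sqrt t),\qquad\Phi(n)=\phi(n_1)\phi(n_2),\qquad\pi=\eta\,\Phi .
\]
The function $\eta_1(\theta)=\int_{-\infty}^\theta x\eta(x)\,dx$ is supported in $[-2\sqrt t,-\sqrt t]$, and $|\eta_1|\lesssim\sqrt t$. For $v=\bar y$ or $v=An$, two integrations by parts give
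\[
\int(v\cdot\nabla_ng)\,\pi=\int\big((v+\theta Sv)\cdot\nabla_ng\big)\,\pi-\int\eta_1\,\partial_\theta g\,\operatorname{div}_n(\Phi Sv).
\]
Let $\Omega=[-2\sqrt t,-\sqrt t]\times[-1,1]^2$. By \eqref{e.Pi}, \eqref{e.D} and \eqref{e.S},
\[
|\nabla\Pi g|(e)\lesssim\int_\Omega\big(t^{-1/2}e^{-\beta\theta/2}+\sqrt t\,\big)|Dg|\lesssim t^{-1/2}\int_\Omega e^{-\beta\theta/2}|Dg| .
\]
On $\Omega$, Proposition \ref{p.low}(i) gives $\rho_s\gtrsim t^{-1}e^{-\beta\theta/2-\Lambda s}$. So \eqref{e.hyp} holds with $\nu=1/2$.

\subsubsection{$\alpha=0$}
Take $\pi=\mathbf 1_{[-1,0]}(\theta)\,\phi(n_1)\,\phi_{\sqrt t}(n_2)$. On its support, $An=(\beta n_1,0)$ is bounded. Hence
\[
|\nabla\Pi g|(e)\lesssim\int|Dg|\,\pi\le\Big(\int|Dg|^q\pi\Big)^{1/q}.
\]
By Proposition \ref{p.low}(ii), $\pi\lesssim t^{3/2}e^{\Lambda s}\rho_s$. So \eqref{e.hyp} holds with $\nu=3/(2q)$.

\subsubsection{$\alpha>0$}
Let $\kappa=-\lambda_2>0$, and set
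\[
\pi_b=\mathbf 1_{[-1,0]}(\theta)\,\phi(n_1)\,\phi_{e^{\kappa b}}(n_2),\qquad\pi=t^{-1/2}\int_{\sqrt t}^{2\sqrt t}\pi_b\,db .
\]
The support of $\pi$ lies in $B(e,C\sqrt t)$, because
\[
(0,(0,n_2))=(-b,0)\,(0,(0,e^{-\kappa b}n_2))\,(b,0).
\]
In \eqref{e.Pi} for $\pi_b$, every term is $\lesssim\int|Dg|\pi_b$, except for $\lambda_2\int n_2\,\partial_{n_2}g\;\pi_b$. In that term we substitute
\[
g(\theta,n)=g(\theta-b+1,n)+\int_{\theta-b+1}^\theta\partial_\theta g(h,n)\,dh .
\]
For the first summand, \eqref{e.D} gives $|n_2\partial_{n_2}g|\lesssim|Dg|$ at the levels $\theta-b+1\in[-b,-b+1]$. For the second, we integrate by parts in $n_2$ and use $|(n_2\phi_{e^{\kappa b}})'|\lesssim e^{-\kappa b}$. Averaging over $b$, we obtain
\[
|\nabla\Pi g|(e)\lesssim\int|Dg|\,W,\qquad W=t^{-1/2}\int_{\sqrt t}^{2\sqrt t}e^{-\kappa b}\,\mathbf 1_{\Omega_b}\,db,
\]
where $\Omega_b=[-b,0]\times[-1,1]\times[-e^{\kappa b},e^{\kappa b}]$.

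At a point where $W>0$, let $b_*\in[\sqrt t,2\sqrt t]$ be the least $b$ for which the point lies in $\Omega_b$. By Proposition \ref{p.low}(iii),
\[
W\lesssim t^{-1/2}e^{-\kappa b_*}\lesssim t^{3/2}e^{\Lambda s+\beta\theta/2}\rho_s .
\]
Also $\int W\,dn\lesssim1$ for each $\theta$. H\"older's inequality on each slab $-j-1\le\theta\le-j$ now gives
\[
\int|Dg|\,W\lesssim\sum_{j\ge0}\big(t^{3/2}e^{\Lambda s-\beta j/2}P_s|Dg|^q(e)\big)^{1/q}.
\]
So \eqref{e.hyp} holds with $\nu=3/(2q)$. All the upper bounds of Theorem \ref{t.main} are now proved.

\subsection{Lower Bounds}\label{s.5.3}
Assume $\beta>0$ or $\alpha>0$, and use the notation of Section \ref{s.3.3}. Let $\zeta$ be a smooth, radially nonincreasing function on $\mathbb C$, equal to $1$ for $|z|\le1/2$ and to $0$ for $|z|\ge1$. For $T\ge1$, choose a smooth function $\psi_T$ vanishing on $[0,\infty)$, with $0\le-\psi_T'\le\mathbf 1_{[-T,0]}$ and $\psi_T(\theta)\asymp\min(|\theta|,T)$ for $\theta\le-1$. The test functions are $f_T=\psi_T(\theta)\zeta(z)\in\mathcal A$. Since $Yz=e^{\lambda_1\theta}$,
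\begin{equation}\label{e.test}
|\nabla f_T|\lesssim\mathbf 1_{\{\theta\le0,\,|z|\le1\}},\qquad|\nabla f_1|\lesssim e^{\lambda\theta}\,\mathbf 1_{\{\theta\le0,\,|z|\le1\}} .
\end{equation}

We first show that $P_tf_T$ oscillates on a fixed compact set. For $x_0=(0,r\bar y)$, let
\[
\Delta_T=P_tf_T(e)-P_tf_T(x_0)=\E\big[\psi_T(\theta_t)\big(\zeta(z_t)-\zeta(r+z_t)\big)\big].
\]
Given the path $\theta$, the variable $z_t$ is centered Gaussian with $\E|z_t|^2=2V_t$. By Anderson's inequality, the conditional expectation of $\zeta(z_t)-\zeta(r+z_t)$ is nonnegative. On $\{V_t\le C_0\}$ it is bounded below by a positive constant, once $r$ is fixed large enough in terms of $C_0$. Therefore
\[
\Delta_T\gtrsim\E[\psi_T(\theta_t);\,V_t\le C_0].
\]

If $\beta>0$, then $\theta_t/t\to-\beta$ and $V_\infty<\infty$ almost surely. If $\beta=0$, the path stays in $(-4\sqrt t,1)$ and ends in $[-2\sqrt t,-\sqrt t]$ with probability $\gtrsim t^{-1/2}$, by \eqref{e.dir}. Conditionally on this event $\E V_t\lesssim1$, by Lemma \ref{l.bridge}. So for a suitable $C_0$,
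\begin{equation}\label{e.osc}
\Delta_T\gtrsim T\quad(\beta>0,\ T\le t),\qquad\Delta_T\gtrsim T/\sqrt t\quad(\beta=0,\ T\le\sqrt t).
\end{equation}

On the other hand, join $e$ to $x_0$ by a fixed horizontal curve. By \eqref{e.K},
\begin{equation}\label{e.curve}
\Delta_T\lesssim K_q(t)\sup_x\big(P_t|\nabla f_T|^q(x)\big)^{1/q},
\end{equation}
with the supremum taken over the curve. Left multiplication by such an $x$ shifts $\theta$ by a bounded amount. It acts on $z$ by an affine map which, together with its inverse, has bounded coefficients. The density of $\theta_t$ is $(4\pi t)^{-1/2}e^{-\Lambda t-\beta h/2-h^2/4t}$. Hence \eqref{e.test} and Proposition \ref{p.up} give, for $q<\infty$,
\begin{equation}\label{e.small}
\sup_xP_t|\nabla f_1|^q(x)\lesssim t^{-3/2}e^{-\Lambda t}\int_{-\infty}^C(1+|h|)\,e^{(q\lambda-\beta/2)h-h^2/4t}\,dh .
\end{equation}
The integral is $O(1)$ if $q\lambda>\beta/2$. It is $O(t)$ if $q\lambda=\beta/2$, which happens exactly when $q=1$ and $\delta\le0$.

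Combining \eqref{e.osc}, \eqref{e.curve} and \eqref{e.small} with $T=1$ gives the lower bounds in (1) for $q<\infty$, and the bound $K_q(t)\gtrsim t^{(3-q)/(2q)}$ in (3). For $\beta>0$ and $q=\infty$, the choice $T=t$ gives $K_\infty(t)\gtrsim t$. Finally, let $\beta=0$ and $T=\sqrt t$. Then $\Delta_T\gtrsim1$, while by Proposition \ref{p.up}
\[
\sup_xP_t|\nabla f_T|^q(x)\lesssim\mathbb P(|z_t|\le C)\lesssim t^{-1/2}.
\]
So $K_q(t)\gtrsim t^{1/(2q)}$. This completes the proof of Theorem \ref{t.main}.\qed

\subsection{Functional Inequalities}

\begin{corollary}
Let $G$ be simply connected with $\beta>0$, and let $f\in\mathcal A$. For all $t>0$,
\[
\Gamma(P_tf)+\min(t,1)\,\Gamma^R(P_tf)\lesssim(1+t)^{3/2}e^{\beta^2t/4}\,P_t\Gamma(f),
\]
and for $t\ge1$,
\[
P_tf^2-(P_tf)^2\lesssim t^{3/2}e^{\beta^2t/4}\,P_t\Gamma(f).
\]
In both inequalities the order of the constant is optimal.
\end{corollary}

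\begin{proof}
For $t\le1$, \eqref{e.N} gives $\int\sigma_t^2p_t\,d\mu\lesssim1/t$. So $t\,\Gamma^R(P_tf)\lesssim P_t\Gamma(f)$, by \eqref{e.short} and the Cauchy--Schwarz inequality. For $t>1$, apply this at time $1$ to $P_{t-1}f$:
\[
\Gamma^R(P_tf)\lesssim P_1\Gamma(P_{t-1}f)\le K_2(t-1)^2P_t\Gamma(f).
\]
The first inequality and its optimality now follow from Theorem \ref{t.main} with $q=2$.

The second follows from
\[
P_tf^2-(P_tf)^2=2\int_0^tP_{t-s}\Gamma(P_sf)\,ds\le2\Big(\int_0^tK_2(s)^2ds\Big)P_t\Gamma(f).
\]
To see that it is optimal, take the function $f_1$ of Section \ref{s.5.3}. The variable $f_1(\theta_t,n_t)$ converges almost surely to $\psi_1(-1)\zeta(z_\infty)$, which is not constant. Its variance therefore stays bounded below as $t\to\infty$, whereas $P_t\Gamma(f_1)(e)\lesssim t^{-3/2}e^{-\Lambda t}$ by \eqref{e.small}.
\end{proof}

All the upper bounds of this section pass to the groups that are not simply connected, by lifting functions to the universal cover.

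\end{document}
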